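\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\mmod}{\mathsf{mod}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\Qch}{\mathsf{Qch}}
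\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}

\title{Finiteness properties of deformed abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lowen and Van den Bergh proved that local coherence of a Grothendieck category is preserved under flat nilpotent deformation. We prove the same for local finite presentability, with no coherence assumption. We then consider compact generation of the derived category. For left complete derived categories we show that it is preserved by all flat nilpotent deformations if and only if the base ring has positive characteristic. In characteristic zero it already fails for a first order deformation of a category of global dimension three. Without left completeness it fails over every field.
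\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study how two finiteness properties of a Grothendieck category behave under infinitesimal deformation: \emph{local finite presentability} and \emph{compact generation of the derived category}. Deformations are taken in the sense of Lowen and Van den Bergh \cite{LV1}. Thus $R\to S$ is a surjection of coherent commutative rings whose kernel $I$ is finitely generated and nilpotent. A flat nilpotent deformation $\cD\to\cC$ consists of a flat $R$-linear abelian category $\cC$, together with an identification of the $S$-linear category $\cD$ with the subcategory of objects killed by $I$ (see \S\ref{sec:def}).

It is proved in \cite[Theorems 6.29, 6.36]{LV1} that $\cC$ is a Grothendieck category if $\cD$ is, and that $\cC$ is moreover locally coherent if $\cD$ is. The proof of the second result uses that $\Ext^n(G,-)$ commutes with filtered colimits for finitely presented $G$, which is false without coherence. Our first result shows that coherence is nevertheless not needed.

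\begin{theorem}\label{thm:A}
Let $\cD\to\cC$ be a flat nilpotent deformation of Grothendieck categories. If $\cD$ is locally finitely presented (resp.\ locally finitely generated), then so is $\cC$.
\end{theorem}

The locally coherent case follows (Remark \ref{rem:coh}). For finite presentability, flatness cannot be omitted (Example \ref{ex:flat}).

The derived counterpart of Theorem \ref{thm:A} would say that $\D(\cC)$ is compactly generated whenever $\D(\cD)$ is. It matters because compact generation is what allows one to describe a deformed category by a dg algebra or a small dg category. The difficulty is that compact objects need not lift. The following results are known.
\begin{enumerate}
\item If the compact generators of $\D(\cD)$ do lift, then $\D(\cC)$ is compactly generated \cite[Propositions 5.8, 5.9]{DL}, \cite[\S3]{LV2}.
\item If $X$ is a quasi-compact separated scheme over a field $k$, then every flat deformation of $\Qch(X)$ over a finite dimensional local $k$-algebra has a compactly generated derived category \cite{LV2}. The proof relies on the commutativity of $\mathcal{O}_X$.
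\item For a cohomologically bounded above dg algebra, a suitable compact generator lifts along any deformation over $k[[t]]$ \cite{LV3,BKP}. In characteristic zero the same holds over $k[t]/t^{n+1}$ for deformations which extend to $k[t]/t^{n+2}$ \cite{LV3}. It is pointed out in \cite{BKP} that the method does not carry over as it stands to first order deformations.
\end{enumerate}
On the negative side there is the graded field $k[u,u^{-1}]$ of \cite{KL}, whose derived category is periodic and hence is not that of an abelian category. Related questions for stable $\infty$-categories are discussed in \cite{Lu,Ku}.

Call a Grothendieck category $\cA$ \emph{tame} if $\D(\cA)$ is compactly generated and left complete. This is equivalent to the existence of compact generators of finite cohomological dimension (Proposition \ref{prop:lc}), and it holds for module categories and for $\Qch(X)$ as above. The name is adapted from the related notion of tame compact generation in \cite{Lu}. Our main result is the following.

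\begin{theorem}\label{thm:B}
For a coherent commutative ring $S$, the following are equivalent:
\begin{enumerate}
\item $\nu S=0$ for some positive integer $\nu$;
\item every flat nilpotent deformation of a tame $S$-linear category is tame;
\item every flat $S[\eps]/(\eps^2)$-deformation of a tame $S$-linear category has a compactly generated derived category.
\end{enumerate}
\end{theorem}

So in positive characteristic no commutativity or extendability is required, and bases such as $\Z/p^n$ are allowed. This is in contrast with algebraic stacks, for which compact generation typically fails in positive characteristic \cite{HNR}. The next theorem locates the failure more precisely.

\begin{theorem}\label{thm:C}
Let $k$ be a field.
\begin{enumerate}
\item Over any base $S$, every flat nilpotent deformation of a locally noetherian Grothendieck category of global dimension at most two is tame.
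\item If $k$ has characteristic zero, there is a tame locally finite $k$-linear category of global dimension three with a flat $k[\eps]/(\eps^2)$-deformation $\cC$ such that $\D(\cC)$ has no non-zero compact objects.
\item For arbitrary $k$, there is a locally finite $k$-linear category $\cD$ such that $\D(\cD)$ has a single compact generator, with a flat $k[\eps]/(\eps^2)$-deformation $\cC$ such that $\D(\cC)$ has no non-zero compact objects.
\end{enumerate}
\end{theorem}

The positive results are proved in \S\ref{sec:pos}. In positive characteristic, Tate's resolution \cite{Ta} of $S$ over $R$ can be cut down to a dg algebra $T$ which is \emph{finite} over $R$ and as highly connected as we like. A compact generator lifts to $T$ because the obstructions lie in high degrees, and the lift is compact because $T$ is finite. As in \cite{Lo,DL} we work with pro-objects, and the inductive construction of the lift is modelled on the higher homotopies of Shamash and Eisenbud \cite{Sh,Ei}. The counterexamples are in \S\ref{sec:neg}. In the first of them, a non-zero compact object would produce a bounded graded module over the Weyl algebra.

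One case is not settled here. The example in Theorem \ref{thm:C}(2) needs infinitely many compact generators, and the one in Theorem \ref{thm:C}(3) is not left complete. We do not know whether compact generation lifts in characteristic zero when $\cD$ is tame and $\D(\cD)$ has a single compact generator.

\section{Preliminaries}

\subsection{Flat nilpotent deformations}\label{sec:def}
We keep $R$, $S$, $I$ as in the introduction, and write $\mmod(R)$ for the category of finitely presented $R$-modules. References to \cite{LV1} follow the numbering of the arXiv version.

Let $\cC$ be an $R$-linear abelian category. For $X\in\mmod(R)$ and $M\in\cC$, the objects $X\otimes_RM$, $\Hom_R(X,M)$, $\Tor^R_i(X,M)$ and $\Ext^i_R(X,M)$ of $\cC$ are defined by resolving $X$ by finitely generated free modules. The object $M$ is \emph{flat} if $-\otimes_RM$ is exact, and \emph{coflat} if $\Hom_R(-,M)$ is exact. The category $\cC$ is \emph{flat} if for all $X$ and $M$ there is an epimorphism $\pi\colon M'\to M$ with $\Tor_1^R(X,\pi)=0$. We write $\cC_S$ for the full subcategory of objects killed by $I$, and we always identify a deformation $\cD\to\cC$ with the inclusion $\cC_S\to\cC$.

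We will use the following facts from \cite{LV1}.
\begin{enumerate}
\item Flatness is self-dual. If $\cC$ has enough injectives (resp.\ projectives), it is flat if and only if injectives are coflat (resp.\ projectives are flat) [Propositions 3.3, 3.4].
\item If $\cC$ is flat over $R$, then $\cC_S$ is flat over $S$ [Proposition 4.8]. In particular a flat nilpotent deformation is a finite composition of flat deformations with $I^2=0$.
\item If $\cC$ is a Grothendieck category, an object of $\cC_S$ is finitely generated (resp.\ finitely presented) in $\cC_S$ if and only if it is so in $\cC$ [Proposition 4.6].
\end{enumerate}

\subsection{Pro-objects}\label{sec:pro}
Let $\cD\to\cC$ be a flat nilpotent deformation. In a universe in which $\cC$ is small, put $\cP=\Pro(\cC)=\Ind(\cC^{\mathrm{op}})^{\mathrm{op}}$. By \cite[Propositions 2.14, 3.6, 4.5]{LV1}, applied to $\cC^{\mathrm{op}}$, the category $\cP$ is flat and has enough projectives, $\cP_S=\Pro(\cD)$, and the exact embeddings $\cC\to\cP$ and $\cD\to\cP_S$ preserve all $\Ext$ groups. Hence $\D^b(\cC)$ is equivalent to the full subcategory of $\D^b(\cP)$ of complexes with cohomology in $\cC$, and similarly for $\cD$. We will use these equivalences tacitly.

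If $\tQ$ is projective in $\cP$, then $\tQ$ is flat over $R$, and $S\otimes_R\tQ$ is projective in $\cP_S$ and flat over $S$. Every object of $\cP_S$ is a quotient of such a projective.

\subsection{Tame objects}
Let $\cA$ be a Grothendieck category. A set of objects \emph{generates} $\D(\cA)$ if no proper localizing subcategory contains it. We write $\tau$ and $\sigma$ for the canonical and the stupid truncations.

The cohomology of the homotopy colimit of a sequence is the colimit of the cohomologies. So the union of an increasing sequence of subcomplexes is their homotopy colimit. In particular every complex $Y$ is the homotopy colimit of the bounded complexes $\sigma_{\geq-n}\tau_{\leq n}Y$. Every complex is quasi-isomorphic to a K-injective complex with injective terms \cite[Tag 079P]{St}.

\begin{definition}
An object $X\in\D(\cA)$ has \emph{cohomological dimension} $\leq d$ if $\Hom(X,M[n])=0$ for all $M\in\cA$ and $n>d$. It is \emph{tame} if it is compact and has finite cohomological dimension.
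\end{definition}

\begin{lemma}\label{lem:tame}
An object $X\in\D(\cA)$ is tame if and only if it lies in $\D^b(\cA)$, has finite cohomological dimension, and the functors $M\mapsto\Hom(X,M[n])$ on $\cA$ preserve coproducts. In that case there is an integer $c$ such that $\Hom(X,Y)=0$ for all $Y\in\D^{\leq c}(\cA)$.
\end{lemma}

\begin{proof}
A compact object is a retract of one of its bounded subcomplexes, so the conditions are necessary.

Conversely, let $X$ be a complex in degrees $[a,b]$ which satisfies them, of cohomological dimension $\leq d$. Put $c=\min(a-2,-d-2)$. Represent $Y\in\D^{\leq c}(\cA)$ by a K-injective complex $J$ of injectives. Homotopy classes of maps $X\to J$ involve only the $J^n$ with $n\geq a-1$, and $\sigma_{\geq c+1}J$ is an injective resolution of $Z[-c-1]$ for some $Z\in\cA$. Hence $\Hom(X,Y)=\Hom(X,Z[-c-1])=0$.

It follows that $\Hom(X,Y)=\Hom(X,\tau_{>c}\tau_{\leq b}Y)$ for every $Y\in\D(\cA)$. Since truncations preserve coproducts, the five lemma shows that $X$ is compact.
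\end{proof}

Recall that $\D(\cA)$ is \emph{left complete} if $Y\to\holim_n\tau_{\geq-n}Y$ is an isomorphism for all $Y$. This is not automatic \cite{Ne}.

\begin{proposition}\label{prop:lc}
The category $\cA$ is tame if and only if $\D(\cA)$ is generated by a set of tame objects.
\end{proposition}

\begin{proof}
If $X$ is tame, then $\Hom(X,Y)\to\Hom(X,\tau_{\geq-n}Y)$ is bijective for $n\gg0$ by Lemma \ref{lem:tame}. So the existence of tame generators implies left completeness.

Conversely, left completeness gives $\bigoplus_{n\geq0}M_n[n]\cong\prod_{n\geq0}M_n[n]$ for every sequence $M_n\in\cA$. If $X$ is compact, it follows that $\Hom(X,M_n[n])=0$ for almost all $n$. As the sequence is arbitrary, $X$ has finite cohomological dimension.
\end{proof}

\section{Deformations of locally finitely presented categories}

In this section we prove Theorem \ref{thm:A}. We start with a well-known lemma, whose proof we include because our categories are not yet known to be locally finitely presented.

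\begin{lemma}\label{lem:ext}
In a Grothendieck category, finitely generated objects and finitely presented objects are closed under finite colimits and under extensions.
\end{lemma}

\begin{proof}
Only extensions of finitely presented objects need comment. It suffices to show that $G$ is finitely presented if and only if $\colim\Ext^i(G,X_\alpha)=0$ for $i=0,1$ and for every directed system with $\colim X_\alpha=0$.

Suppose $G$ is finitely presented. The case $i=0$ is clear. Given an extension $E_\alpha$ of $G$ by $X_\alpha$, its pushouts $E_\beta$ along $X_\alpha\to X_\beta$ have colimit $G$. So $1_G$ lifts to some $E_\beta$, which is then split.

Conversely, for any directed system with colimit $X$, the kernels and the cokernels of the maps $X_\alpha\to X$ form systems with colimit zero. The long exact sequences then give $\colim\Hom(G,X_\alpha)=\Hom(G,X)$.
\end{proof}

The next proposition produces generators of a deformation directly from the definition of flatness.

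\begin{proposition}\label{prop:gen}
Let $\cD\to\cC$ be a flat deformation of Grothendieck categories with $I^2=0$. Let $\cG$ be a set of finitely generated generators of $\cD$ which is closed under finite direct sums. Then $\cC$ is generated by the objects $E$ which fit into an exact sequence
\begin{equation}\label{eq:E}
0\lra I\otimes_SG\lra E\lra G'\lra0\qquad(G,G'\in\cG).
\end{equation}
\end{proposition}

\begin{proof}
Take $M\in\cC$ and a map $f\colon G\to M/IM$ with $G\in\cG$. By flatness there is an epimorphism $\pi\colon X\to G$ in $\cC$ with $\Tor_1^R(S,\pi)=0$. Replacing $X$ by $X\times_{M/IM}M$, we may assume that $f\pi$ lifts to a map $g\colon X\to M$.

We have $\Tor_1^R(S,X)=\ker(I\otimes_RX\to X)$ and $\Tor_1^R(S,G)=I\otimes_SG$. Hence $I\otimes\pi$ factors as
\[
I\otimes_RX\lra IX\xrightarrow{\ \mu\ }I\otimes_SG.
\]
Since $I^2=0$, multiplication defines a map $m\colon I\otimes_S(M/IM)=I\otimes_RM\to M$. The restriction of $g$ to $IX$ equals $m\circ(I\otimes f)\circ\mu$, as one checks after composing with the epimorphism $I\otimes_RX\to IX$. So $g$ factors through the pushout $X'$ of $X$ along $\mu$, which sits in an exact sequence
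\[
0\lra I\otimes_SG\lra X'\lra X/IX\lra0.
\]

The map $X/IX\to G$ is an epimorphism in $\cD$ and $G$ is finitely generated. Therefore there is a map $G'\to X/IX$ with $G'\in\cG$ such that $G'\to G$ is an epimorphism. Pulling back $X'$ we obtain an extension \eqref{eq:E} and a map $E\to M$ whose image in $M/IM$ is the image of $f$.

Let $M'\subset M$ be the sum of the images of all the maps $E\to M$ obtained in this way. Then $M'+IM=M$, and so $M'=M$ because $I$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume $I^2=0$. Let $\cG$ be a set of representatives of the finitely presented (resp.\ finitely generated) objects of $\cD$. For $G\in\cG$, the object $I\otimes_SG$ is the cokernel of a map $G^r\to G^s$. By \S\ref{sec:def}(3) and Lemma \ref{lem:ext}, the generators \eqref{eq:E} are finitely presented (resp.\ finitely generated) in $\cC$.
\end{proof}

\begin{remark}\label{rem:coh}
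If $\cD$ is locally coherent, the outer terms of \eqref{eq:E} are coherent in $\cC$. In a locally finitely presented category coherent objects are closed under extensions, so we recover \cite[Theorem 6.36]{LV1}.
\end{remark}

\begin{example}\label{ex:flat}
Without flatness, local finite presentability does not lift, even if $\cC$ is assumed to be a Grothendieck category. Let $k$ be a field and let $V=V_1\supset V_2\supset\cdots$ be vector spaces with every $V_n/V_{n+1}$ infinite dimensional. Put $A=k\oplus V$ with $V^2=0$. Let $\cC$ be the category of $A[\eps]$-modules ($\eps^2=0$) in which each element is killed by $\eps V_n$ for some $n$. This is a Grothendieck category, and $\cC_k=\Mod(A)$.

Let $F\in\cC$ be finitely presented. Then $F$ is killed by some $\eps V_n$, and it is a finitely presented module over $B=A[\eps]/\eps V_{n+1}$. A presentation involves only a finite dimensional subspace $W\subset V$. Choose a linear form $\lambda$ on $V$ which vanishes on $W+V_{n+1}$ but not on $V_n$. The base change of $F$ along
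\[
B\lra k[\eps,\eta]/(\eps^2,\eta^2),\qquad v\longmapsto\lambda(v)\eta,
\]
is $(F/VF)\otimes_kk[\eta]/(\eta^2)$, and it is killed by $\eps\eta$. Hence $\eps$ kills $F/VF$. So the object $A[\eps]/VA[\eps]=k[\eps]$ of $\cC$ is not generated by finitely presented objects.
\end{example}

\section{Preservation of compact generation}\label{sec:pos}

The aim of this section is to lift tame generators. We first replace $R$ by a finite dg algebra which is close to $S$.

\subsection{Approximations of the base ring}

\begin{definition}\label{def:approx}
Let $N\geq0$. An \emph{$N$-approximation} of $S$ is a dg $R$-algebra $(T,\partial)$ with the following properties:
\begin{enumerate}
\item $T$ is a bounded complex of finitely generated free $R$-modules in degrees $\leq0$, with $T^0=R$ and $\partial T^{-1}=I$;
\item for the dg ideal $\mm=S\otimes_RT^{<0}$ of $S\otimes_RT$, every $\mm^j/\mm^{j+1}$ is a complex of free $S$-modules;
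\item $H^{-i}(T)=0$ for $0<i\leq N$.
\end{enumerate}
\end{definition}

The Koszul complex on a finite set of generators of $I$ is a $0$-approximation.

\begin{lemma}\label{lem:tate}
If $\nu S=0$ for some positive integer $\nu$, then $N$-approximations exist for all $N$.
\end{lemma}

\begin{proof}
Since $I$ is nilpotent, we may replace $\nu$ by a multiple and assume that $\nu R=0$ and $\nu\geq2$. We start from the Koszul complex and proceed by induction.

Let $T$ be a graded commutative $(i-1)$-approximation, with $i\geq1$. Since $R$ is coherent, $H^{-i}(T)$ is generated by finitely many cycles $z$. For each of them adjoin a variable $x$ of degree $-i-1$ with $\partial x=z$. If the degree is odd, take $x$ to be an exterior variable. If it is even, take a polynomial variable and impose $x^\nu=0$. This is compatible with the differential because
\[
\partial(x^\nu)=\nu x^{\nu-1}z=0.
\]
The new algebra agrees with $T$ in degrees $\geq-i$, and its $H^{-i}$ vanishes. As a graded algebra it is a finite tensor product of algebras $R[x]/(x^2)$ and $R[x]/(x^\nu)$. So it satisfies (1). It also satisfies (2), since $\mm^j$ is spanned by the monomials of length $\geq j$.
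\end{proof}

\subsection{Lifting of tame objects}
In this subsection we fix the following data:
\begin{enumerate}
\item a flat nilpotent deformation $\cD\to\cC$ of Grothendieck categories;
\item a tame object $G\in\D(\cD)$ of cohomological dimension $\leq d$, represented by a bounded complex in degrees $\leq b$;
\item an $N$-approximation $T$ with $N\geq b+d-2$.
\end{enumerate}
By \S\ref{sec:pro} there is a quasi-isomorphism $Q\to G$, where $Q$ is a complex in $\cP_S$ in degrees $\leq b$ and $Q^n=S\otimes_R\tQ^n$ with $\tQ^n$ projective in $\cP$. We regard $\tQ$ as a graded object.

\begin{lemma}\label{lem:bounded}
For $H\in\mmod(S)$, the complex $H\otimes_SQ$ has bounded cohomology lying in $\cD$. Moreover $\Hom_{\D(\cP_S)}(Q,(H\otimes_SQ)[n])=0$ for $n>b+d$.
\end{lemma}

\begin{proof}
Let $L\to H$ be a resolution by finitely generated free $S$-modules. The terms of $Q$ are flat over $S$, so we have quasi-isomorphisms
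\[
H\otimes_SQ\longleftarrow L\otimes_SQ\lra L\otimes_SG.
\]
Thus the cohomology lies in $\cD$ and in degrees $\leq b$. An injective $E\in\cD$ is coflat over $S$, so $\Hom_S(L,E)$ is an injective resolution of $\Hom_S(H,E)$. Therefore
\begin{align*}
\cD(H^{-n}(L\otimes_SG),E)&=H^n\Hom^\bullet(G,\Hom_S(L,E))\\
&=\Hom_{\D(\cD)}(G,\Hom_S(H,E)[n]),
\end{align*}
which vanishes for $n>d$. This proves boundedness. The last assertion may now be checked in $\D^b(\cD)$, where it follows by induction on the number of cohomology objects.
\end{proof}

Consider the graded object $P=T\otimes_R\tQ$ of $\cP$. In each degree it is a finite sum of copies of the $\tQ^n$, and formulas written on elements below are to be read as matrix formulas. A map $\varphi\colon\tQ\to P$ of degree one extends to $P$ by $\varphi^\sharp(t\otimes x)=(-1)^{|t|}t\cdot\varphi(x)$. We write $\varphi_i$ for the component of $\varphi$ in $T^{-i}\otimes\tQ$.

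\begin{lemma}\label{lem:mc}
There is a map $\delta\colon\tQ\to P$ of degree one such that $\delta_0$ lifts the differential $d_Q$ of $Q$ and $\Delta=\partial\otimes1+\delta^\sharp$ has square zero.
\end{lemma}

\begin{proof}
Put $\Fil^i=T^{\leq-i}\otimes\tQ$. For any $\delta$, the map $\Delta^2$ is $T$-linear, so it is determined by its restriction to $\tQ$. By projectivity we can choose a lift $\delta_0$ of $d_Q$, and we start with $\delta=\delta_0$. Suppose that $\Delta^2(\tQ)\subset\Fil^i$ for some $i\geq0$. We will change $\delta$, leaving $\delta_0$ fixed, so that $\Delta^2(\tQ)\subset\Fil^{i+1}$. Since $T$ is bounded, this proves the lemma.

Let $\omega$ and $\omega'$ be the components of $\Delta^2|_{\tQ}$ in $T^{-i}\otimes\tQ$ and $T^{-i-1}\otimes\tQ$. Comparing components in $\Delta\circ\Delta^2=\Delta^2\circ\Delta$ gives
\begin{equation}\label{eq:bianchi}
(\partial\otimes1)\omega=0,\qquad(\partial\otimes1)\omega'+\delta_0^\sharp\omega=\omega\delta_0.
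\end{equation}
Write $Z$, $B$, $H$ for the cycles, the boundaries and the cohomology of $T$ in degree $-i$. Then $H\in\mmod(S)$. As $\tQ$ is flat, the first equation says that $\omega$ takes values in $Z\otimes_R\tQ$. It therefore induces a map of degree two
\[
\bar\omega\colon Q\lra H[i]\otimes_SQ,
\]
which is a cocycle by the second equation.

We first arrange that $\bar\omega=0$. If $i=0$, then $\bar\omega=d_Q^2=0$. If $0<i\leq N$, then $H=0$. If $i>N$, then $i+2>b+d$, so by Lemma \ref{lem:bounded} the cocycle $\bar\omega$ is the coboundary of a map $\bar\eta$ of degree one. Lift $\bar\eta$ to $\eta\colon\tQ\to Z\otimes_R\tQ$ and replace $\delta$ by $\delta-\eta$. Since $(\partial\otimes1)\eta=0$ and $2i>i$, we still have $\Delta^2(\tQ)\subset\Fil^i$, and $\omega$ is replaced by $\omega-\delta_0^\sharp\eta-\eta\delta_0$. So the new $\bar\omega$ is zero.

Now $\omega$ takes values in $B\otimes_R\tQ$. By projectivity $\omega=(\partial\otimes1)\zeta$ for some $\zeta\colon\tQ\to T^{-i-1}\otimes\tQ$. After replacing $\delta$ by $\delta-\zeta$ we have $\Delta^2(\tQ)\subset\Fil^{i+1}$.
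\end{proof}

From now on $P$ carries the differential $\Delta$. It is a left dg $T$-module in $\cP$, and a bounded above complex of projectives. Let $F$ be a right dg $T$-module which is bounded above and has finitely presented terms over $R$. We put $P_F=F\otimes_TP$. This is the graded object $F\otimes_R\tQ$ with differential $\partial_F\otimes1+\delta^\sharp$. We have $P_T=P$. If $T$ acts on $F$ through $T\to S$, then $P_F=F\otimes_SQ$. In particular $P_S=Q$.

\begin{lemma}\label{lem:PF}
The functor $F\mapsto P_F$ is exact and preserves quasi-isomorphisms. If $F$ has bounded cohomology in degrees $\leq c$, then $P_F$ lies in $\D^b(\cC)$ and has cohomology in degrees $\leq b+c$.
\end{lemma}

\begin{proof}
Exactness follows from the flatness of $\tQ$. The subobjects $F\otimes_R\tQ^{\geq n}$ are subcomplexes, and they form a filtration which is finite in each degree. Its quotients are shifts of the complexes $(F,\partial_F)\otimes_R\tQ^n$, which are acyclic if $F$ is. This proves the first assertion.

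The $\tau_{\leq n}F$ are dg submodules of $F$. Their successive quotients are quasi-isomorphic to the $H^n(F)[-n]$, on which $T$ acts through $S$. So the second assertion follows from Lemma \ref{lem:bounded}.
\end{proof}

\begin{proposition}\label{prop:lift}
The complex $P$ defines a tame object of $\D(\cC)$, and $G$ belongs to the localizing subcategory of $\D(\cC)$ generated by $P$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:PF} we have $P\in\D^b(\cC)$. Consider $\bar P=S\otimes_RP=P_{S\otimes_RT}$, which is a bounded above complex of projectives in $\cP_S$. The powers of $\mm$ give a finite filtration of $\bar P$ with quotients $(\mm^j/\mm^{j+1})\otimes_SQ$. By Definition \ref{def:approx}(2), $\bar P$ lies in the triangulated subcategory of $\D^b(\cD)$ generated by $G$. Hence $\bar P$ is tame in $\D(\cD)$.

For $M\in\cD$ we have natural isomorphisms
\[
\Hom_{\D(\cC)}(P,M[n])=H^n\Hom^\bullet_{\cP}(P,M)=H^n\Hom^\bullet_{\cP_S}(\bar P,M)=\Hom_{\D(\cD)}(\bar P,M[n]).
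\]
So on $\cD$ these functors preserve coproducts, and they vanish for $n\gg0$. The same then holds on $\cC$, because the $I$-adic filtration is finite, commutes with coproducts and has quotients in $\cD$. By Lemma \ref{lem:tame}, $P$ is tame.

For the second assertion we construct right dg $T$-modules $T=F_0\subset F_1\subset\cdots$, with compatible surjections onto $S$, such that:
\begin{enumerate}
\item $F_{n+1}/F_n$ is a finite sum of shifts of $T$;
\item $H^j(F_n)\to H^j(S)$ is bijective for $j\geq-n$.
\end{enumerate}
Given $F_n$, the module $H^{-n-1}(F_n)$ is finitely generated by coherence, and we obtain $F_{n+1}$ by attaching free generators of degree $-n-2$ which kill it.

The objects $P_n=P_{F_n}$ lie in the triangulated subcategory of $\D^b(\cC)$ generated by $P$, and they come with compatible maps $P_n\to P_S\cong G$. Lemma \ref{lem:PF}, applied to the kernel of $F_n\to S$, shows that $H^j(P_n)\to H^j(G)$ is an isomorphism for $j\geq b-n$. Hence $G\cong\hocolim_nP_n$ in $\D(\cC)$.
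\end{proof}

\subsection{Deformations of tame categories}
We can now prove the positive results.

\begin{theorem}\label{thm:pos}
Let $\cD\to\cC$ be a flat nilpotent deformation of Grothendieck categories, and let $\cG$ be a set of tame generators of $\D(\cD)$. Assume one of the following:
\begin{enumerate}
\item $\nu S=0$ for some positive integer $\nu$;
\item every $G\in\cG$ is an object of $\cD$ with $\Ext^3_\cD(G,-)=0$.
\end{enumerate}
Then $\D(\cC)$ has a set of tame generators indexed by $\cG$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:lift} applies to every $G\in\cG$. In case (1) we use Lemma \ref{lem:tate}. In case (2) we have $b=0$ and $d=2$, and we use the Koszul complex.

The resulting tame objects generate a localizing subcategory of $\D(\cC)$ which contains $\cG$. Since $\D(\cD)\to\D(\cC)$ preserves coproducts, this subcategory contains every complex over $\cD$. By the $I$-adic filtration it contains every complex over $\cC$.
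\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
In a locally noetherian category $\cD$, coproducts of injectives are injective. So $\Ext^n(G,-)$ preserves coproducts if $G$ is noetherian. If the global dimension is at most two, such a $G$ is tame by Lemma \ref{lem:tame}. The noetherian objects generate $\D(\cD)$, because every object of $\cD$ has a left resolution by coproducts of them. Now apply Theorem \ref{thm:pos}(2).
\end{proof}

\section{Deformations without compact objects}\label{sec:neg}

In this section $S\neq0$ and $R=S[\eps]$ with $\eps^2=0$. We construct two deformations, indexed by $N\in\{2,\infty\}$.

\subsection{The construction}
Let $\tL$ be the $R$-algebra generated by \emph{letters} $t_j$, $b_j$, for the integers $1\leq j\leq N$, subject to
\begin{equation}\label{eq:rel}
t_jt_{j+1}=0\quad(j<N),\qquad t_jb_j=\eps b_{j-1},\qquad\text{where }b_0=1.
\end{equation}
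Put $\Lambda=\tL/\eps\tL$. A word in the letters is \emph{normal} if it has no subword $t_jt_{j+1}$ or $t_jb_j$.

\begin{lemma}\label{lem:basis}
The normal words form an $R$-basis of $\tL$. For each normal word $w$, only finitely many words are equal in $\tL$ to a non-zero multiple of $w$.
\end{lemma}

\begin{proof}
Read \eqref{eq:rel} as reduction rules. They decrease length, and the only ambiguities are $t_jt_{j+1}t_{j+2}$ and $t_jt_{j+1}b_{j+1}$. The first reduces to zero in both ways. The second reduces to zero and to $\eps t_jb_j$, and the latter reduces to $\eps^2b_{j-1}=0$. So the first assertion follows from the diamond lemma \cite{Be}.

A word which is not normal and is non-zero in $\tL$ equals $\eps w$ for a normal word $w$. It is obtained from $w$ by inserting $t_1b_1$, or by replacing one letter $b_{j-1}$ by $t_jb_j$. This proves the second assertion.
\end{proof}

If $N=2$, we grade $\tL$ by giving $t_1,t_2,b_1,b_2$ the \emph{weights} $-1,0,1,1$, and all modules (including those over $R$ and $S$) are $\Z$-graded by weight. If $N=\infty$, modules are ungraded.

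Let $\cC_N$ be the category of left $\tL$-modules in which every element is killed by all but finitely many words. It is closed under submodules, quotients and direct sums, so it is a Grothendieck category. The category $\cD_N=(\cC_N)_S$ has the same description in terms of $\Lambda$. If $S$ is a field, both categories are locally finite, and their simple objects are one dimensional and killed by $\eps$ and by all letters.

\begin{proposition}\label{prop:flat}
The category $\cC_N$ is flat over $R$. Every compact object of $\D(\cC_N)$ is compact as a complex of (graded) $R$-modules.
\end{proposition}

\begin{proof}
For an $R$-module $J$, let $W(J)$ be the set of $R$-linear maps $f\colon\tL\to J$ which vanish on almost all normal words. By Lemma \ref{lem:basis}, this is the same as vanishing on almost all words. Therefore $(\lambda f)(\mu)=f(\mu\lambda)$ makes $W(J)$ an object of $\cC_N$, and the usual adjunction for coinduced modules shows that $W$ is right adjoint to the forgetful functor $U$.

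As an $R$-module, $W(J)$ is a direct sum of (shifted) copies of $J$, indexed by the normal words. So $W$ is exact and preserves coproducts. Hence $U$ and $W$ remain adjoint on derived categories, and $U$ preserves compact objects.

Every injective of $\cC_N$ is a summand of some $W(J)$ with $J$ injective. For $X\in\mmod(R)$ the functor $\Ext^1_R(X,-)$ commutes with direct sums, so it vanishes on such a $W(J)$. Thus injectives are coflat.
\end{proof}

\subsection{The undeformed categories}
We view $S$ as an object of $\cD_N$ on which all letters act as zero.

\begin{proposition}\label{prop:undef}
\begin{enumerate}
\item The weight shifts of $S$ are compact generators of $\D(\cD_2)$, of cohomological dimension $\leq3$. In particular $\cD_2$ is tame. If $S$ is a field, then $\cD_2$ has global dimension three.
\item The object $S$ is a compact generator of $\D(\cD_\infty)$.
\end{enumerate}
\end{proposition}

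\begin{proof}
We treat the two cases together and suppress weight shifts.

A complex $X$ over $\cD_N$ is the union of the subcomplexes $X^{(j)}$ of elements killed by all words of length $j$. All letters act as zero on $X^{(j+1)}/X^{(j)}$, so this quotient lies in the localizing subcategory generated by $S$. Hence so does $X$.

To prove compactness, put $\ell(t_1)=0$ and $\ell(t_{j+1})=\ell(b_j)=j$. The augmentation ideal of $\Lambda$ is $\bigoplus_x\Lambda x$, where $x$ runs over the letters. The left annihilator of $x$ is $\Lambda t_{\ell(x)}$ if $x\neq t_1$, and that of $t_1$ is zero. So $S$ has a free resolution $F$ with $F^0=\Lambda$, obtained by attaching for each letter $x$ the finite resolution
\[
0\lra\Lambda\xrightarrow{\ \cdot t_1\ }\cdots\xrightarrow{\ \cdot t_{\ell(x)}\ }\Lambda\xrightarrow{\ \cdot x\ }\Lambda x\lra0.
\]
For $M\in\cD_N$, the finitely supported cochains in $\Hom_\Lambda(F,M)$ form a complex
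\[
C(M)=\Big(M\lra\bigoplus_xK_x(M)\Big),\qquad K_x(M)=\big(M\xrightarrow{\ t_{\ell(x)}\ }\cdots\xrightarrow{\ t_1\ }M\big),
\]
where $K_x(M)$ is placed in degrees $1,\dots,\ell(x)+1$ and the first map is $m\mapsto(xm)_x$. We have $H^0C(M)=\Hom_\Lambda(S,M)$.

We claim that $C(M)$ has no other cohomology if $M$ is injective. As in Proposition \ref{prop:flat}, we may assume that $M$ consists of the maps $\Lambda\to J$ which vanish on almost all normal words, for an $S$-module $J$. The resolution $F$ is graded by the free monoid on the letters, and $C(M)=\bigoplus_w\Hom_S(F_w,J)$. For a non-empty word $w$, the component $F_w$ is a bounded exact complex of free $S$-modules, and so it is contractible. This proves the claim.

Extend $C$ to complexes by totalizing with direct sums. Then $C$ commutes with filtered colimits and with coproducts. It preserves acyclicity because each $K_x$ has finite length. If $X$ is a bounded below complex of injectives, then $\Hom_\Lambda(S,X)\to C(X)$ is a quasi-isomorphism by the claim. Writing $X=\bigcup_n\sigma_{\geq-n}X$, we see that the same is true for every complex of injectives. Applying this to K-injective resolutions we obtain
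\[
\Hom_{\D(\cD_N)}(S,X[n])=H^nC(X)
\]
for all $X$. Hence $S$ is compact.

If $N=2$, then $C(M)$ lives in degrees $0,\dots,3$. If moreover $S$ is a field, it follows that $\Ext^4(L,-)=0$ for all simple $L$. Since $\cD_2$ is locally finite, its global dimension is at most three. It equals three because $C(S)$ has zero differential and is non-zero in degree three.
\end{proof}

For $N=\infty$ the same computation gives $\Ext^n(S,S)\neq0$ for all $n\geq0$, so $\cD_\infty$ is not tame.

\subsection{Characteristic zero}

\begin{theorem}\label{thm:zero}
If $M$ is a compact object of $\D(\cC_2)$, then $M\otimes_\Z\Q$ is acyclic.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:flat}, the weight components $M_n$ are perfect complexes of $R$-modules, and almost all of them are acyclic. Suppose that $M\otimes\Q$ is not acyclic, and let $n$ be maximal such that $M_n\otimes\Q$ is not acyclic.

Choose a resolution of $M$ by a bounded above complex of free graded $\tL$-modules, and let $(V,d)$ be its tensor product with $\Q$. By Lemma \ref{lem:basis}, each $V_m$ is a bounded above complex of free $R\otimes\Q$-modules. The complex $V_{n+1}$ is acyclic, so it has an $R$-linear contraction $h$, with $dh+hd=1$. Consider the following operators on $V_n$, of cohomological degrees $-1$ and $-2$:
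\[
r=t_1hb_1,\qquad z=t_1ht_2hb_2.
\]
The letters commute with $d$. So the relations \eqref{eq:rel} give
\begin{equation}\label{eq:hom}
\begin{aligned}
dr+rd&=t_1b_1=\eps,\\
dz-zd&=t_1t_2hb_2-t_1ht_2b_2=-\eps r.
\end{aligned}
\end{equation}
In particular $r$ and $z$ act on $H=H^*(V_n/\eps V_n)$.

Since $V_n$ is perfect, $H$ is bounded. Since $V_n$ is not acyclic, the exact sequence
\[
0\lra V_n/\eps V_n\xrightarrow{\ \eps\ }V_n\lra V_n/\eps V_n\lra0
\]
shows that $H\neq0$. Let $\beta\colon H\to H$ be its connecting homomorphism, so that $\beta[v]=[v']$ if $dv=\eps v'$. For such $v$, the identities \eqref{eq:hom} give $d(rv)=\eps(v-rv')$ and $d(zv)=\eps(zv'-rv)$. Thus on $H$ we have
\[
\beta r+r\beta=1,\qquad\beta z-z\beta=-r.
\]
It follows that
\[
\beta^2z-z\beta^2=\beta(\beta z-z\beta)+(\beta z-z\beta)\beta=-1,
\]
and hence $\beta^2z^m-z^m\beta^2=-mz^{m-1}$ for all $m\geq1$.

The operator $z$ is nilpotent, because it has degree $-2$ and $H$ is bounded. As $H\neq0$, the least $m$ with $z^m=0$ is positive, and for this $m$ we obtain $mz^{m-1}=0$. This is impossible since $H$ is a $\Q$-vector space.
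\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}(2)]
In Theorem \ref{thm:B}, the implication (1)$\Rightarrow$(2) follows from Proposition \ref{prop:lc} and Theorem \ref{thm:pos}(1), and (2)$\Rightarrow$(3) is trivial.

Suppose that (1) fails, so that $S\otimes\Q\neq0$. By Propositions \ref{prop:flat} and \ref{prop:undef}, $\cC_2$ is a flat deformation of the tame category $\cD_2$. The complexes $M$ with $M\otimes\Q$ acyclic form a localizing subcategory of $\D(\cC_2)$. It contains all compact objects by Theorem \ref{thm:zero}, and it does not contain $S$. So (3) fails. Taking for $S$ a field of characteristic zero, we obtain Theorem \ref{thm:C}(2).
\end{proof}

\begin{remark}
If $S$ is a field of characteristic $p$, then $\cC_2$ is tame by Theorem \ref{thm:pos}. The proof of Theorem \ref{thm:zero}, without tensoring by $\Q$, shows that $z^{p-1}\neq0$ for every non-zero compact object. So the amplitude of the lifts has to grow with $p$, as it does in Lemma \ref{lem:tate}.
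\end{remark}

\subsection{Arbitrary characteristic}
Together with Propositions \ref{prop:flat} and \ref{prop:undef}, the following result proves Theorem \ref{thm:C}(3).

\begin{theorem}
Let $S=k$ be a field. Then $\D(\cC_\infty)$ has no non-zero compact objects.
\end{theorem}

\begin{proof}
Let $M\neq0$ be compact. By Proposition \ref{prop:flat} it is perfect over $R$, so its total cohomology is finite dimensional. As $\cC_\infty$ is locally finite, we may assume that $M$ is a bounded complex of finite dimensional modules. Choose $m\geq1$ such that $b_j$ acts as zero on $M$ for all $j\geq m$. Consider the perfect complex of $R$-modules
\[
K=\Tot\big(M\xrightarrow{\ t_m\ }M\lra\cdots\lra M\xrightarrow{\ t_1\ }M\big),
\]
with the copies of $M$ in positions $-m,\dots,0$. Let $\iota\colon M\to K$ be the inclusion in position $0$.

We first show that $k\otimes^L_R\iota\neq0$. Let $H=H^c(M)$ be the top cohomology of $M$. Then $H^c(k\otimes_R^L\iota)$ is the projection $H/\eps H\to H/(\eps H+t_1H)$. Its target is non-zero, because $H$ has a simple quotient in $\cC_\infty$.

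On the other hand,
\[
k\otimes^L_RM=\Tot\big(\cdots\xrightarrow{\ \eps\ }M\xrightarrow{\ \eps\ }M\big).
\]
The relations $t_jb_j=\eps b_{j-1}$, together with $b_mM=0$, show that the maps $b_j$ in position $-j$ ($0\leq j\leq m$) define a chain map from this complex to $K$. Since $b_0=1$, the map $\iota$ factors through it. So in $\D(R)$ the map $\iota$ factors through a complex $Y$ of $k$-vector spaces.

Represent $M$ and $K$ by bounded complexes $M'$ and $K'$ of free $R$-modules. Since $R$ is self-injective, the factorization is represented by chain maps $M'\to Y\to K'$. The second of these takes values in $\ker\eps=\eps K'$. Hence $k\otimes^L_R\iota=0$, a contradiction.
\end{proof}

\end{document}
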